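# Private Information Retrieval from Many Files: Optimality of MDS Storage and Non-achievability of Interior Points on the Storage-Download Tradeoff

Claude

*Autonomous unpublished manuscript*

## Abstract

In private information retrieval (PIR), a user fetches one of $K$ files from $N$ servers in such a way that no $t$ servers learn which file is wanted. When each file is stored with an $(N,k)$ Reed-Solomon code, the rate $1-(k+t-1)/N$ is achievable for every $K$. Freij-Hollanti, Gnilke, Hollanti and Karpuk conjectured a capacity formula that tends to this value as $K$ grows. The formula is false for two files, while its limit has, to our knowledge, been confirmed only for restricted linear schemes. It has also remained open, even for $t=1$, whether other storage codes of the same size do better when the files are many.

The first result of this paper answers both questions. Every scheme with normalized storage $\alpha$ and bounded download $\beta$ per server satisfies $1/\alpha+1/\beta\le N-t+1+O(K^{-2/3})$. The storage may be nonlinear and may mix different files. Hence the conjectured limit is correct, and MDS codes are asymptotically optimal among all storage codes of their size. The bound extends to secure storage and to faulty servers.

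The second result determines the entire many-file tradeoff for linear storage when $t\ge2$. No point of the curve $1/\alpha+1/\beta=N-t+1$ lying between two MDS points is achievable, and space sharing between MDS codes is optimal. The second proof resembles the helper node pooling argument from the theory of regenerating codes.

## I. Introduction

A user who wishes to hide the identity of a requested file must download more than the file itself [2]. The excess can be kept small by replicating the database on many servers, but replication is expensive. Erasure coding reduces the storage and increases the download [3], [4]. This paper concerns the best balance between the two costs when the database holds many files.

### A. Private Information Retrieval Schemes

Let $W=(W_1,\ldots,W_K)$ be independent, uniformly distributed files of equal size. Entropy is measured in files, so that $H(W_\theta)=1$. Let $\Omega=(W,Z)$, where $Z$ is any randomness used in storing the files. Server $n$ stores a function $S_n$ of $\Omega$. All alphabets are finite, and the file size is arbitrary.

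To retrieve $W_\theta$, the user draws queries $Q^\theta=(Q_1^\theta,\ldots,Q_N^\theta)$ independently of $\Omega$. Server $n$ returns $A_n^\theta=a_n(Q_n^\theta,S_n)$, where $a_n$ is any function. There is one round of communication. A set used as a subscript denotes the corresponding tuple of variables. We require the following.

1. *Privacy:* for every set $T$ of $t\ge1$ servers, the law of $Q_T^\theta$ does not depend on $\theta$.
2. *Recovery:* for every set $R$ of $r$ servers, $H(W_\theta\mid A_R^\theta,Q^\theta)=0$.
3. *Security:* the contents of any $X$ servers are independent of $W$.

The *basic setting* is $r=N$ and $X=0$. The parameters enter our bounds through
$$m=r-X-t+1,$$
and we assume $m\ge2$. The storage and download costs are
$$\alpha=\frac1{NK}\sum_{n=1}^NH(S_n),\qquad \beta=\frac1N\sum_{n=1}^NH(A_n^\theta\mid Q_n^\theta).\tag{1}$$
By privacy, $\beta$ does not depend on $\theta$. When all servers answer, the *rate* of the scheme is $1/(N\beta)$.

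### B. Separate versus Joint Encoding

Most known converses assume that the files are encoded *separately*, with a maximum-distance-separable (MDS) code. The model above also permits *joint* encoding, in which a stored symbol depends on several files. The distinction matters: for few files, joint encoding can beat the capacity of separate MDS encoding [5], and nonlinear storage can beat linear storage [6].

### C. The Storage-Download Tradeoff

Call $(\alpha,\beta)$ *achievable* if there is a sequence of schemes with $K\to\infty$ whose costs are at most $\alpha+o(1)$ and $\beta+o(1)$. The boundary of the set of achievable pairs is the *storage-download tradeoff*. Known schemes achieve the *MDS points*
$$(\alpha,\beta)=\left(\frac1k,\ \frac1{m-k}\right),\qquad k=1,\ldots,m-1.\tag{2}$$
These lie on the curve $1/\alpha+1/\beta=m$. The points of this curve that lie strictly between two consecutive MDS points will be called *interior points*.

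### D. Summary of the Results in This Paper

The first result (Theorem 3) is that no scheme of any kind achieves a pair below this curve. Every MDS point is therefore optimal. This proves the many-file form of the conjecture of [7], without its assumption of MDS storage. It also proves the corresponding asymptotic conjectures for faulty servers [8] and secure storage [9].

The second result (Theorem 5) concerns the basic setting with $t\ge2$. If the storage is linear, then the tradeoff is exactly the polygon through the MDS points. Joint encoding and nonlinear answers are allowed.

The method has a parallel in the *helper node pooling* argument of Shah, Rashmi, Kumar and Ramchandran [1]. They consider a pool of nodes that takes part in many repair scenarios. Efficient repair forces the data passed in these scenarios to overlap, and the overlap is limited by the mutual information among the stored contents. In PIR, privacy supplies the scenarios, since each server's answer must be fit for all $K$ retrievals. A small download forces the answers to overlap, and Property 3 charges this overlap to redundancy in the storage. Property 5 resembles [1] more closely: each member of a pool is singled out in turn, while the messages of the others are replaced by their stored contents.

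### E. Organization

Section II reviews earlier work, and Section III recalls a scheme for the MDS points. Section IV proves the general converse. Section V treats the interior points, and Section VI concludes. Properties 1–5 are proved in the Appendix.

## II. Related Work

The capacity of PIR is known for replicated storage [10], [11], for separate MDS storage with $t=1$ [12], and for uncoded storage with $t=1$ [13]. For separate MDS storage with collusion, Freij-Hollanti et al. [7] achieve the rate $1-\rho$, where $\rho=(k+t-1)/N$. They conjecture that the capacity is $(1-\rho)/(1-\rho^K)$. Sun and Jafar [14] refute this formula for $K=2$, and further schemes that exceed it appear in [15]. The closest converse known to us is that of Holzbaur, Freij-Hollanti, Li and Hollanti [16]. It covers linear schemes that have full support-rank or are strongly linear.

Schemes for faulty servers and secure MDS storage are given in [8], [9], where their rates are conjectured to be asymptotically optimal. The secure case with $k=1$ is settled in [17].

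For $t=1$, Chan, Ho and Yamamoto [4] obtain the curve $1/\alpha+1/\beta=N$ within a class of linear schemes. For unrestricted storage, lower bounds are given in [18], [19], including an approximation of the tradeoff within a factor of two [19].

Several of our tools are borrowed. Revealing the files one at a time is the standard step of PIR converses [10]. The conditional copy in Property 3 is due to Zhang and Yeung [20], and Tian [21] recently used such copies to settle exact repair with $k=d$. The optimization in Property 2 is a weighted Gray-Wyner problem [22]; iterating it gives an entropic analogue of a Harder-Narasimhan filtration [23]. Intersections like those in Section V occur in Duursma's shortening of regenerating codes [24].

## III. An Explicit Scheme for the MDS Points

The following result is known [7], [9]. We include a short proof in the polynomial form of [25].

*Theorem 1:* For every $K$ and every $k\in\{1,\ldots,m-1\}$, there is a scheme with $\alpha\le1/k$ and $\beta\le1/(m-k)$. Its storage is linear and encodes the files separately.

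*Proof:* Put $\ell=m-k$ and take a field with at least $N+\max\{k,\ell\}$ elements. Choose distinct elements $z_1,\ldots,z_N$. From the remaining elements, form an $\ell\times k$ array $(\gamma_{ij})$ with no repetition in any row or column. File $f$ is an $\ell\times k$ array $(W_{fij})$.

*Encoding:* Let $F_{fi}$ be a uniformly random polynomial of degree less than $k+X$ with $F_{fi}(\gamma_{ij})=W_{fij}$ for all $j$. Server $n$ stores the values $F_{fi}(z_n)$. Any $X$ servers see independent uniform symbols.

*Retrieval:* For each $(j,f,i)$, draw a uniformly random polynomial $g_{jfi}$ of degree less than $\ell+t$. It is constrained so that $g_{jfi}(\gamma_{i'j})$ is $1$ when $(f,i')=(\theta,i)$ and $0$ otherwise. Server $n$ receives the values $g_{jfi}(z_n)$, so any $t$ servers see independent uniform symbols. For each $j$, it returns the value at $z_n$ of $\sum_{f,i}g_{jfi}F_{fi}$.

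This polynomial has degree at most $\ell+t+k+X-2=r-1$, so any $r$ answers determine it. Its value at $\gamma_{ij}$ is $W_{\theta ij}$. Each server stores $\ell$ symbols per file and sends $k$ symbols, while a file has $\ell k$ symbols. ∎

## IV. Optimality of the MDS Points among All Schemes

### A. The Extreme Points

Privacy is used through the following observation. Let $|T|\le t$, and let $C$ be jointly distributed with $\Omega$ and independent of the queries. Then
$$H(A_T^\theta\mid Q^\theta,C)\ \text{ does not depend on }\theta.\tag{3}$$
Indeed, this entropy is the average of $H(a_T(q,S_T)\mid C)$ over the law of $q=Q_T^\theta$.

The first lemma is a standard consequence.

*Lemma 2:* Both $(m-1)\alpha$ and $(m-1)\beta$ are at least $1-t\beta/K$.

*Proof:* Take disjoint sets $\mathcal X,T,B$ of sizes $X,t,m-1$. By (3), the following sum telescopes for any function $C$ of $\Omega$:
$$\sum_{\theta=1}^KI(A_T^\theta;W_\theta\mid W_1,\ldots,W_{\theta-1},C,Q^\theta)\le\sum_{n\in T}H(A_n\mid Q_n).$$
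For $C=(S_{\mathcal X},S_B)$, recovery shows that the left side equals $H(W\mid C)$, which is at least $K-H(S_B)$. For $C=S_{\mathcal X}$, each term is at least $1-\sum_{n\in B}H(A_n\mid Q_n)$. Averaging over the three sets gives both claims. ∎

### B. Notation

Fix disjoint sets of servers $\mathcal X,\mathcal T,\mathcal M$ of sizes $X$, $t-1$ and $m$. We call $\mathcal M$ the *pool*. The law of $Q_{\mathcal T}^\theta$ does not depend on $\theta$. Fix a value $q$ in its support, and condition on $Q_{\mathcal T}^\theta=q$ until the last step of the proof of Theorem 3. Put
$$P_0=\big(S_{\mathcal X},\ a_{\mathcal T}(q,S_{\mathcal T})\big).$$

A *genie* is a finite random variable $P$ that is jointly distributed with $\Omega$, is independent of the remaining queries, and determines $P_0$. A genie $P'$ *refines* $P$ if it determines $P$. Define
$$u(P)=\frac1KH(W\mid P),\qquad s(P)=\frac1K\sum_{n\in\mathcal M}H(S_n\mid P),$$
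$$D(P)=\sum_{n\in\mathcal M}H(A_n^\theta\mid Q_n^\theta,P),\qquad h_\theta(P)=H(A_{\mathcal M}^\theta\mid Q^\theta,P).$$
All four quantities are non-increasing under refinement.

For $x>0$, call $P$ *$x$-saturated* if every finite variable $V$ jointly distributed with $(\Omega,P)$ satisfies
$$x\sum_{n\in\mathcal M}I(V;S_n\mid P)\le I(V;\Omega\mid P).\tag{4}$$
Informally, nothing that $P$ leaves hidden is stored in the pool more than $1/x$ times.

### C. Properties of a Server Pool

*Property 1 (Pooled answers):* For every genie $P$, the quantity $D(P)$ does not depend on $\theta$. Moreover, for every $\theta$,
$$D(P)\ge H(W_\theta\mid P)+h_\theta(P,W_\theta).$$

*Property 2 (Saturation):* For every genie $P$ and every $x>0$, there is an $x$-saturated refinement $P^+$ such that
$$x\,[s(P)-s(P^+)]\ge u(P)-u(P^+).$$

*Property 3 (Overlap of the answers):* If $P$ is $x$-saturated and $P'$ refines $P$, then for every $\theta$,
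$$h_\theta(P)-h_\theta(P')\ge x\,[D(P)-D(P')].$$

### D. The Converse Proof

*Theorem 3:* Every scheme satisfies
$$\frac{m}{1/\alpha+1/\beta}\ \ge\ 1-\frac{N\beta+\pi}{K^{2/3}}.\tag{5}$$

*Proof:* We reveal the database in stages, beginning with its most redundantly stored parts. What is revealed early is costly to store, by Property 2. What is revealed late is costly to retrieve, by Properties 1 and 3.

*Step 1: The thresholds.* Fix $\lambda\in(0,1)$ and $\varphi\in(0,\pi)$, and put
$$a=\lambda^2,\qquad b=1+\lambda^2-2\lambda\cos\varphi.$$
Then $(1-\lambda)^2<b\le(1-\lambda)^2+\varphi^2$. Set $G_0=1$. As long as $bG_l<1$, define
$$x_{l+1}=\frac a{1-bG_l},\qquad G_{l+1}=1+x_{l+1}G_l.\tag{6}$$
Let $J$ be the first index with $bG_J\ge1$.

The sequence $G_l$ is increasing. Indeed, with $g=bG_l\in(0,1)$, the Cauchy-Schwarz inequality gives
$$\frac{G_{l+1}}{G_l}=\frac bg+\frac a{1-g}\ge(\sqrt a+\sqrt b)^2>1.$$

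We also claim that
$$J<\pi/\varphi.\tag{7}$$
The numbers $y_l=1-bG_l$ satisfy $y_{l+1}=2\lambda\cos\varphi-\lambda^2/y_l$. Put $\zeta_0=1$ and $\zeta_{l+1}=\zeta_ly_l/\lambda$. Then $\zeta_{l+2}=2\cos\varphi\,\zeta_{l+1}-\zeta_l$, so $\zeta_l=c\sin(l\varphi+\psi)$ for some $c>0$ and $\psi$. If $y_0,\ldots,y_{j-1}$ are positive, so are $\zeta_0,\ldots,\zeta_j$. Since $\varphi<\pi$, these values lie on one positive arch of the sine, which forces $j\varphi<\pi$. This proves (7).

*Step 2: The genies.* Start from $P_0$. Given $P_l$ with $l\le J$, choose a file $\theta_l$ with $H(W_{\theta_l}\mid P_l)\ge u(P_l)$. Such a file exists by subadditivity. For $l<J$, let $P_{l+1}$ be the $x_{l+1}$-saturated refinement of $(P_l,W_{\theta_l})$ given by Property 2. Finally, let $P_{J+1}=(P_J,\Omega)$, at which $u$, $D$ and every $h_\theta$ vanish.

For $0\le l\le J$, write
$$u_l=u(P_l),\qquad w_l=u(P_l)-u(P_{l+1}),\qquad d_l=D(P_l)-D(P_{l+1}).$$
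These numbers are nonnegative, and $\sum_lw_l=u_0$.

*Step 3: The storage.* Revealing one file lowers $u$ by at most $1/K$ and does not increase $s$. Hence Property 2 gives
$$x_{l+1}[s(P_l)-s(P_{l+1})]\ge w_l-1/K\qquad(l<J).$$
Summing over $l$ and using (6), we obtain
$$a\,s(P_0)\ge\sum_{l=0}^{J-1}(1-bG_l)\Big(w_l-\frac1K\Big).\tag{8}$$

*Step 4: The download.* For $0\le i\le J$, consider the retrieval of file $\theta_i$. We have
$$
\begin{aligned}
\sum_{l=i}^Jd_l=D(P_i)&\ge u_i+h_{\theta_i}(P_{i+1})\\
&=u_i+\sum_{l=i+1}^J\big[h_{\theta_i}(P_l)-h_{\theta_i}(P_{l+1})\big]\\
&\ge u_i+\sum_{l=i+1}^Jx_ld_l.
\end{aligned}
$$
The first line uses Property 1 and the fact that $P_{i+1}$ determines $W_{\theta_i}$. The last line uses Property 3. Thus
$$u_i\le d_i+\sum_{l=i+1}^J(1-x_l)d_l.\tag{9}$$

Multiply (9) by $G_i-G_{i-1}>0$, where $G_{-1}=0$, and sum over $i$. The coefficient of $d_0$ is $1$. For $l\ge1$, the coefficient of $d_l$ is
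$$(G_l-G_{l-1})+(1-x_l)G_{l-1}=1,$$
by (6). Summation by parts on the left side gives
$$\sum_{l=0}^JG_lw_l\le D(P_0).\tag{10}$$

*Step 5: Combining the bounds.* Add $b$ times (10) to (8). Since $bG_J\ge1$, and $0<1-bG_l<1$ for $l<J$, we get
$$a\,s(P_0)+b\,D(P_0)\ge u_0-\frac JK.\tag{11}$$
Security gives $u_0\ge1-H(a_{\mathcal T}(q,S_{\mathcal T}))/K$.

The constants $a,b,J$ depend only on $\lambda$ and $\varphi$. We may therefore average (11) over $q$ and over all choices of $\mathcal X,\mathcal T,\mathcal M$. With (7), this yields
$$m\big[\lambda^2\alpha+(1-\lambda)^2\beta\big]+m\beta\varphi^2\ \ge\ 1-\frac{(t-1)\beta}K-\frac\pi{\varphi K}.\tag{12}$$
Choose $\lambda=\beta/(\alpha+\beta)$, so that the bracket equals $1/(1/\alpha+1/\beta)$, and choose $\varphi=K^{-1/3}$. Since $m+t-1\le N$, inequality (5) follows. ∎

*Remark 1 (Vanishing error):* Suppose the decoding error tends to zero as the file size grows. Fano's inequality then adds an $o(1)$ term to (9). The multipliers do not depend on the file size, so (12), and hence (5), holds in the limit.

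### E. The Asymptotic Capacity and an Achievable Curve

*Corollary 4:*

(a) Every achievable pair satisfies
$$\alpha\ge\frac1{m-1},\qquad\beta\ge\frac1{m-1},\qquad\frac1\alpha+\frac1\beta\le m.\tag{13}$$

(b) Let $r=N$ and $k\in\{1,\ldots,m-1\}$. Let $C_K$ be the supremum of the rates of schemes with $K$ files and $\alpha\le1/k$. Then
$$\lim_{K\to\infty}C_K=1-\frac{k+X+t-1}N.$$
The limit is the same if the storage is required to be separately MDS-coded.

(c) If $(\alpha,\beta)$ satisfies (13), then $(\frac98\alpha,\frac98\beta)$ is achievable.

*Proof:* Part (a) follows by letting $K\to\infty$ in Lemma 2 and Theorem 3. At $\alpha=1/k$ it gives $\beta\ge1/(m-k)$, which Theorem 1 attains. This proves (b).

For (c), choose a real $\kappa\in[1,m-1]$ with $\alpha\ge1/\kappa$ and $\beta\ge1/(m-\kappa)$. If $\kappa$ is an integer, apply Theorem 1. Otherwise write $\kappa=k+p$ with $0<p<1$. Store a fraction $1-p$ of each file at MDS point $k$ and the rest at MDS point $k+1$. The costs are
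$$\frac1\kappa\left(1+\frac{p(1-p)}{k(k+1)}\right)\quad\text{and}\quad\frac1{m-\kappa}\left(1+\frac{p(1-p)}{(m-k)(m-k-1)}\right).$$
Each factor in parentheses is at most $9/8$. ∎

*Remark 2 (Faulty servers):* Suppose the user must decode without error from any $N'$ responding servers, up to $e$ of which answer arbitrarily. Then any $r=N'-2e$ correct answers determine the file. Otherwise, two values of $\Omega$ with different $W_\theta$ could be confused by corrupting $e$ answers in each. The scheme of Section III meets the requirement through Reed-Solomon decoding. Counting $N'$ answers as the download, the asymptotic capacity at $\alpha=1/k$ is therefore
$$1-\frac{k+X+t+2e-1}{N'}.$$

## V. Non-achievability of the Interior Points under Linear Storage

In this section $r=N$, $X=0$ and $t\ge2$, so $m=N-t+1$. The files are uniform vectors over a finite field, and each $S_n$ is a linear function of $W$. Queries and answers remain arbitrary.

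### A. Notation

We identify a linear function of $W$ with the subspace of linear forms that it determines. Entropy is then normalized dimension, and any two subspaces are independent given their intersection.

For a subspace $E$ and a pool $\mathcal J$ of servers, define the *closure*
$$\operatorname{cl}_{\mathcal J}(E)=E+\sum_{n\in\mathcal J}\big(S_n\cap(E+S_{\mathcal J\setminus n})\big).$$
It contains everything that a member of the pool shares with the other members and $E$. The closure grows with both $E$ and $\mathcal J$.

### B. Properties of Linear Storage

*Property 4 (Entropy outside the closure):* Let $P=\operatorname{cl}_{\mathcal J}(E)$. The contents $S_n$, $n\in\mathcal J$, are independent given $P$, and
$$H(W\mid P)=H(W\mid E,S_{\mathcal J})+\sum_{n\in\mathcal J}H(S_n\mid E,S_{\mathcal J\setminus n}).$$

*Property 5 (Leakage of a pool):* Let $E\subseteq E'$, and let $A$ be any function of $W$. Then
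$$I\big(A;\operatorname{cl}_{\mathcal J}(E')\,\big|\operatorname{cl}_{\mathcal J}(E)\big)\le I(A;E'\mid E,S_{\mathcal J})+\sum_{n\in\mathcal J}I(A;E'\mid E,S_{\mathcal J\setminus n}).$$

### C. The Non-existence Proof

*Theorem 5:* Let $t\ge2$. Every scheme with linear storage satisfies, for $k=0,\ldots,m-1$,
$$k(k+1)\,\alpha+(m-k)(m-k-1)\,\beta\ \ge\ m-\frac{m^2(N^3\beta+2N)}{\sqrt K}.\tag{14}$$
Consequently, the tradeoff under linear storage is the polygon through the MDS points, and no interior point is achievable.

*Proof:* Order the servers uniformly at random. Let $\mathcal T_0$ be the first $t-2$ servers, and label the others $1,\ldots,m+1$. Write $[j]=\{1,\ldots,j\}$.

Put $M=\lceil\sqrt K\rceil$. Independently of the order, choose distinct files $\theta_1,\ldots,\theta_M$ and an index $i\in\{0,\ldots,M-1\}$ uniformly at random. Let $E_i=W_{\theta_1}+\cdots+W_{\theta_i}$, and let the desired file be $\theta=\theta_{i+1}$. Define
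$$P_j=\operatorname{cl}_{[j]}(E_i),\qquad\mathcal A_j=A^\theta_{\mathcal T_0\cup[j]}.$$
All information measures below are conditioned on $Q^\theta$. The symbol $\mathbb E$ denotes the average over the random choices just made.

*Step 1: The pool learns little.* We claim that for $1\le j\le m$,
$$\mathbb E\,I(\mathcal A_{j+1};W_\theta\mid P_j)\le\eta,\qquad\text{where }\eta=N^2\beta/M.\tag{15}$$
Apply Property 5, for each value of the queries, with $E=E_i$, $E'=E_{i+1}$ and $\mathcal J=[j]$. This bounds the mutual information in (15) by $j+1\le N$ terms of the form $I(\mathcal A_{j+1};E_{i+1}\mid E_i,S_B)$.

In each term, the answers of $B$ are determined by the conditioning. The remaining answers come from $T=(\mathcal T_0\cup[j+1])\setminus B$, which has at most $t$ members. The term therefore equals
$$H(A_T\mid E_i,S_B)-H(A_T\mid E_{i+1},S_B).$$
By (3), these entropies do not depend on the desired file. Their differences telescope over $i$ to at most $N\beta$, which proves (15).

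*Step 2: The storage.* Let $y_j=\mathbb E\,H(S_{[j]})/K$, so that $y_0=0$ and $y_1=\alpha$. By Property 4,
$$u_j:=\frac1K\,\mathbb E\,H\big(W\mid\operatorname{cl}_{[j]}(0)\big)=1+(j-1)y_j-jy_{j-1}.$$
In particular, $u_1=1$. The differences
$$w_j=u_j-u_{j+1}=j(2y_j-y_{j-1}-y_{j+1})$$
are nonnegative because the closure grows with the pool. Hence
$$\sum_{j=1}^{m-1}\frac{w_j}j=y_1-(y_m-y_{m-1})\le\alpha.\tag{16}$$

Replacing $0$ by $E_i$ lowers each of the $j+1$ terms in Property 4 by at most $M$. Also, $\theta$ is uniform among the files outside $E_i$. By subadditivity,
$$\mathbb E\,H(W_\theta\mid P_j)\ge\frac1K\,\mathbb E\,H(W\mid P_j)\ge u_j-\frac{NM}K.\tag{17}$$

*Step 3: The download.* Let $\delta_j=\mathbb E\,H(A_{j+1}\mid\mathcal A_j,P_j)$ for $1\le j\le m$. Recovery and the chain rule give
$$H(W_\theta\mid P_j)=I(\mathcal A_{j+1};W_\theta\mid P_j)+\sum_{l=j+1}^mI(A_{l+1};W_\theta\mid\mathcal A_l,P_j).$$
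Since $P_j\subseteq P_l$, the $l$-th term of the sum is at most
$$H(A_{l+1}\mid\mathcal A_j,P_j)-H(A_{l+1}\mid\mathcal A_l,P_l,W_\theta).$$
The first entropy has mean $\delta_j$, because the order of the servers is uniform. The second has mean at least $\delta_l-\eta$, by (15). Combining these facts with (15) and (17), we find
$$u_j\le v_j+\varepsilon,\qquad\text{where }\ v_j=\sum_{l=j+1}^m(\delta_j-\delta_l),\quad\varepsilon=m\eta+\frac{NM}K.\tag{18}$$

Now $v_m=0$ and $v_j-v_{j+1}=(m-j)(\delta_j-\delta_{j+1})$. Therefore
$$\beta\ge\delta_1-\delta_m=\sum_{j=1}^{m-1}\frac{v_j-v_{j+1}}{m-j}=\sum_{j=1}^{m-1}c_jv_j,$$
where $c_1=\frac1{m-1}$ and $c_j=\frac1{m-j}-\frac1{m-j+1}$ for $j\ge2$. The $c_j$ are positive and sum to one. Using (18) and $u_m\ge0$, we obtain
$$\beta\ge\sum_{j=1}^{m-1}c_j(u_j-u_m)-\varepsilon=\sum_{j=1}^{m-1}\frac{w_j}{m-j}-\varepsilon.\tag{19}$$
The case $j=m$ of (18) also gives $\sum_jw_j=1-u_m\ge1-\varepsilon$.

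*Step 4: Combining the bounds.* For real $j\in(0,m)$,
$$\frac{k(k+1)}j+\frac{(m-k)(m-k-1)}{m-j}-m=\frac{m(j-k)(j-k-1)}{j(m-j)}.\tag{20}$$
The right side is nonnegative when $j$ is an integer. By (16) and (19), the left side of (14) is then at least
$$m(1-\varepsilon)-m(m-1)\varepsilon=m-m^2\varepsilon.$$
Since $\varepsilon\le(N^3\beta+2N)/\sqrt K$, inequality (14) follows.

As $K\to\infty$, the cases $k=0$ and $k=m-1$ give the first two bounds of (13). By (20), each remaining case gives the line through MDS points $k$ and $k+1$, which space sharing attains. An interior point $(1/j,\,1/(m-j))$ with $k<j<k+1$ makes (20) negative, and is thus not achievable. ∎

*Remark 3 (The case $t=1$):* The hypothesis $t\ge2$ is necessary. For $t=1$ and $1\le k<N'\le N$, store an equal share of each file on every set of $N'$ servers, using Theorem 1 with dimension $k$. The costs are
$$\alpha=\frac{N'}{Nk},\qquad\beta=\frac{N'}{N(N'-k)},$$
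and these satisfy $1/\alpha+1/\beta=N$. Theorem 3 is therefore tight at all these points as well.

## VI. Conclusion

For a database of many files, the rate $1-(k+t-1)/N$ cannot be improved by any one-round scheme whose servers each store a fraction $1/k$ of the data. The same argument covers secure storage and faulty servers. With linear storage and $t\ge2$, space sharing between MDS codes gives the whole tradeoff.

Three questions are not settled here. The first is the exact capacity for a fixed number of files. The second is whether nonlinear storage can improve on space sharing between MDS points when $t\ge2$. The third is the exact tradeoff for $t=1$ between the points of Remark 3. In the last two cases, Corollary 4 limits the remaining gap to a factor of $9/8$ in each cost.

## Appendix: Proofs of the Properties

*Proof of Property 1:* For $n\in\mathcal M$, the set $\mathcal T\cup\{n\}$ has $t$ members. The conditional law of $Q_n^\theta$ given $Q_{\mathcal T}^\theta=q$ therefore does not depend on $\theta$. The $n$-th term of $D(P)$ is the average of $H(a_n(\xi,S_n)\mid P)$ over $\xi$ drawn from this law. This proves the first claim.

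Subadditivity gives $D(P)\ge h_\theta(P)$. The genie and the queries determine the answers of $\mathcal X\cup\mathcal T$. Since $|\mathcal X\cup\mathcal T\cup\mathcal M|=r$, the file $W_\theta$ is a function of $(A_{\mathcal M}^\theta,Q^\theta,P)$. Hence
$$h_\theta(P)=H(W_\theta\mid P)+h_\theta(P,W_\theta).\qquad∎$$

*Proof of Property 2:* For a finite variable $V$, let
$$g(V)=x\sum_{n\in\mathcal M}I(V;S_n\mid P)-I(V;\Omega\mid P).$$
We first show that $g$ has a maximizer. For a law $\mu$ of $\Omega$, put $\Phi(\mu)=H_\mu(\Omega)-x\sum_nH_\mu(S_n)$. Then $g(V)$ is the mean of $\Phi$ at the posterior given $(P,V)$, minus its mean at the posterior given $P$. Choosing $V$ amounts to writing each posterior given $P$ as a finite mixture. The function $\Phi$ is continuous on a compact simplex, so by Carathéodory's theorem its upper concave envelope is attained by a finite mixture.

Let $V$ be a maximizer, generated independently of the queries, and set $P^+=(P,V)$. For any further variable $V'$, the chain rule gives
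$$x\sum_{n\in\mathcal M}I(V';S_n\mid P^+)-I(V';\Omega\mid P^+)=g(V,V')-g(V)\le0.$$
Thus $P^+$ is $x$-saturated. A constant variable has $g=0$, so $g(V)\ge0$. Therefore
$$xK[s(P)-s(P^+)]\ge I(V;\Omega\mid P)\ge I(V;W\mid P)=K[u(P)-u(P^+)].\qquad∎$$

*Proof of Property 3:* Fix a value of $Q^\theta$. Each answer $A_n$ is then a function of $S_n$; write $A=A_{\mathcal M}$. Draw $V$ from the conditional law of $P'$ given $(A,P)$, conditionally independently of $\Omega$. The triples $(V,A,P)$ and $(P',A,P)$ have the same law. Hence
$$I(V;\Omega\mid P)=I(V;A\mid P)=H(A\mid P)-H(A\mid P'),$$
and, for each $n\in\mathcal M$,
$$I(V;S_n\mid P)\ge I(V;A_n\mid P)=H(A_n\mid P)-H(A_n\mid P').$$
Substitute these into (4) and average over $Q^\theta$. ∎

*Proof of Property 4:* Write $L_n=S_n\cap(E+S_{\mathcal J\setminus n})$, so that $P=E+\sum_nL_n$. Suppose $\sum_ns_n\in P$ with $s_n\in S_n$. Then $\sum_n(s_n-l_n)\in E$ for some $l_n\in L_n$. It follows that each $s_n-l_n$ lies in $L_n$, and so each $s_n$ lies in $P$. The subspaces $S_n$ are thus linearly independent modulo $P$, which is the first claim.

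Every $L_{n'}$ is contained in $E+S_{\mathcal J\setminus n}$. Therefore
$$P+S_B=E+S_B\qquad\text{for }B=\mathcal J\text{ and for }B=\mathcal J\setminus n.\tag{21}$$
By the independence just shown,
$$H(W\mid P)=H(W\mid P,S_{\mathcal J})+\sum_{n\in\mathcal J}H(S_n\mid P,S_{\mathcal J\setminus n}).$$
Applying (21) completes the proof. ∎

*Proof of Property 5:* We use the following fact. If $C$ is a function of $C'$ and $H(V\mid C)=H(V\mid C')$, then
$$I(A;V\mid C)\le I(A;V\mid C').\tag{22}$$
This holds because $H(V\mid A,C)\ge H(V\mid A,C')$.

Let $P$ and $P'$ be the closures of $E$ and $E'$, and put $F_n=P'\cap S_n$. Label the pool $1,\ldots,j$. The chain rule gives
$$I(A;P'\mid P)=\sum_{n=1}^jI(A;F_n\mid P,F_1,\ldots,F_{n-1})+I(A;P'\mid P,F_{\mathcal J}).$$

Given $P$, the variable $F_n$ is independent of $S_{\mathcal J\setminus n}$, by Property 4. By (22), the $n$-th term is at most
$$I(A;F_n\mid P,S_{\mathcal J\setminus n})\le I(A;P'\mid P,S_{\mathcal J\setminus n})=I(A;E'\mid E,S_{\mathcal J\setminus n}).$$
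The equality applies (21) to both closures.

For the last term, the $S_n$ are linearly independent modulo $P'$, so
$$P'\cap(P+S_{\mathcal J})=P+F_{\mathcal J}.$$
Hence $P'$ is independent of $P+S_{\mathcal J}$ given $P+F_{\mathcal J}$. By (22) and (21), the last term is at most
$$I(A;P'\mid P,S_{\mathcal J})=I(A;E'\mid E,S_{\mathcal J}).\qquad∎$$
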